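\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathcal Z}
\newcommand{\J}{\mathcal J}
\newcommand{\R}{\mathcal R}
\newcommand{\Hor}{\mathcal H}
\newcommand{\Ver}{\mathcal V}
\newcommand{\bj}{\mathbf j}
\newcommand{\bnabla}{\overline\nabla}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}

\title[Twistor almost complex structures as harmonic maps]
{The Atiyah-Hitchin-Singer and Eells-Salamon structures as harmonic maps in every even dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every even $n\geq 4$ we classify the oriented Riemannian $n$-manifolds whose twistor space has the property that its Atiyah-Hitchin-Singer or Eells-Salamon almost complex structure is a harmonic section, a harmonic map, or a totally geodesic map. The list for harmonic maps contains a family of warped products in each dimension and five exceptional symmetric spaces in dimension eight. The warped products include compact examples, which correct the earlier classification in dimension four.

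\vspace{0.1cm}\noindent 2020 {\it Mathematics Subject Classification}. Primary 53C43, Secondary 58E20, 53C28

\vspace{0.1cm}\noindent {\it Key words: twistor spaces, harmonic maps, conformally flat manifolds, warped products}
\end{abstract}

\maketitle

\section{Introduction}

An orthogonal almost complex structure on a Riemannian manifold is a section of its twistor bundle. The total space of this bundle carries natural metrics, so such structures can be compared by variational methods. E. Calabi and H. Gluck \cite{CG} used the volume of the section for this purpose, and C. M. Wood \cite{W1,W2} used its energy. A structure is a \emph{harmonic section} if it is critical for the energy among sections. It is a \emph{harmonic map} if it is critical among all maps into the twistor space. These notions have been studied, for instance, in \cite{BLS,DHM,GM}, and \cite{D} is a survey.

Twistor spaces themselves supply basic examples. Throughout the paper $(M,g)$ is a connected oriented Riemannian manifold of dimension $n=2m\geq4$, and $\pi:\Z\to M$ is the bundle of orthogonal complex structures inducing the negative orientation. We give $\Z$ the metric $h_t=\pi^*g+tG$, $t>0$, where $G(a,b)=-\frac1n\Tr ab$ is the fibre metric. The almost complex structures $\J_1$ of Atiyah-Hitchin-Singer \cite{AHS} and $\J_2$ of Eells-Salamon \cite{ES} are both $h_t$-orthogonal. The second is never integrable. The first is integrable exactly under the following condition \cite{AHS,OR,CGR}:

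\smallskip
\noindent (W) \quad {\it $M$ is self-dual if $n=4$, and locally conformally flat if $n\geq6$.}
\smallskip

For $n=4$, J. Davidov and O. Mushkarov \cite{DM02} proved that $\J_1$ is a harmonic section if and only if $M$ is self-dual. They also proved that $\J_2$ is one if and only if $M$ is self-dual with constant scalar curvature. Their later result \cite[Theorem 2]{DM16} states that either structure is a harmonic map precisely when $M$ is self-dual and Einstein, or is locally the product of an interval and a space of constant curvature. We know of no classification in higher dimensions.

Here we settle both problems in all even dimensions. We call $g$ \emph{locally warped} if near each point
\begin{equation}\label{warp}
g=dr^2+f(r)^2g_c ,
\end{equation}
where $g_c$ is an $(n-1)$-dimensional metric of constant curvature $c$.

\begin{theorem}\label{T1}
Let $n\geq6$ and $t>0$.

\noindent $(i)$ $\J_1$ is a harmonic section if and only if $M$ is locally conformally flat.

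\noindent $(ii)$ $\J_2$ is a harmonic section if and only if $g$ is locally warped and has constant scalar curvature.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{T2}
Let $n\geq4$ and $t>0$.

\noindent $(i)$ $\J_1$ is a harmonic map on $(\Z,h_t)$ if and only if one of the following holds.
\begin{itemize}
\item[(a)] $M$ is Einstein and satisfies {\rm (W)}. For $n\geq 6$ this means constant curvature.
\item[(b)] $g$ is locally warped, and the functions
$$
P=-\frac{\ddot f}{f}-\frac n{4t},\qquad Q=\frac{c-\dot f^2}{f^2}-\frac n{4t}
$$
satisfy
\begin{equation}\label{ODE}
4P\dot P+\big(P+(2n-5)Q\big)\dot Q=0.
\end{equation}
\item[(c)] $n=8$, and $M$ is locally a product $S^p\times H^{8-p}$, $2\leq p\leq6$, of a sphere and a hyperbolic space of opposite curvatures.
\end{itemize}

\noindent $(ii)$ $\J_2$ is a harmonic map on $(\Z,h_t)$ if and only if {\rm (a)} holds or $M$ is locally the product of an interval and a space of constant curvature.
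\end{theorem}

Constant functions $f$ solve (\ref{ODE}) and give the products in $(ii)$. There are other solutions, even periodic ones.

\begin{corollary}\label{C1}
For every even $n\geq4$ and every $t>0$, the manifold $S^1\times S^{n-1}$ has metrics of non-constant scalar curvature for which $\J_1$ is a harmonic map on $(\Z,h_t)$.
\end{corollary}

Thus, for $n=4$, Theorem~\ref{T2} confirms the statement of \cite{DM16} about $\J_2$, but shows that the list given there for $\J_1$ is incomplete. Remark 2 explains where the additional solutions are lost.

The conditions for $\J_1$ and $\J_2$ to be totally geodesic were left open in \cite{DM16}. We determine them as well.

\begin{theorem}\label{T3}
Let $n\geq4$, and let $s$ be the scalar curvature of $M$.

\noindent $(i)$ $\J_1$ is a totally geodesic map if and only if {\rm (a)} holds with $s=0$ or $s=n^2(n-1)/(4t)$.

\noindent $(ii)$ $\J_2$ is a totally geodesic map if and only if {\rm (a)} holds and either $s=0$, or $n=4$ and $s=6/t$.
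\end{theorem}

For $n=4$ the two non-zero values are those for which $\J_1$ is K\"ahler \cite{FK} and $\J_2$ is nearly K\"ahler \cite{M}.

The proofs have two steps. First, one block of the harmonic section equation turns out to be the fibrewise gradient of a quartic polynomial in the complex structure (Lemma~\ref{Lsec}). The leading term of this polynomial forces (W). Second, we express the remaining part of the tension field through the stress-energy tensor of Baird and Eells \cite{BE}, which avoids computing the curvature of $\Z$. The resulting equations force the Ricci tensor to have an eigenvalue of multiplicity at least $n-1$, except for $\J_1$ in dimension eight, where a coefficient vanishes. That case is treated in Lemma~\ref{L8}.

\section{Preliminaries}

\subsection{Compatible linear complex structures}

Let $(V,g)$ be an oriented Euclidean space of dimension $n=2m\geq 4$, with orthonormal basis $e_i$. We put $\langle a,b\rangle=-\frac12\Tr ab$ on $\mathfrak{so}(V)$ and identify this space with $\Lambda^2V$ by
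$$(X\wedge Y)Z=g(X,Z)Y-g(Y,Z)X.$$
Then $\langle a,X\wedge Y\rangle=g(aX,Y)$. We write $\{A,B\}=AB+BA$.

Let $F$ be the set of orthogonal complex structures inducing the negative orientation. It is an $SO(V)$-orbit. Its linear span $\mathfrak s$ is $\Lambda^2_-V$ if $n=4$ and $\mathfrak{so}(V)$ if $n\geq6$. For a unit vector $e$, every unit vector orthogonal to $e$ has the form $Je$ with $J\in F$.

Given $J\in F$ and an endomorphism $E$, set
$$
E'=\tfrac12(E-JEJ),\qquad E''=\tfrac12(E+JEJ).
$$
These commute and anti-commute with $J$, respectively. Let $\mathfrak m_J\subset\mathfrak s$ be the space of skew-symmetric $a$ with $a=a''$. Denote by $\bj$ the operator $a\mapsto Ja$ on $\mathfrak m_J$, and by $a_\nu$ an orthonormal basis of $\mathfrak m_J$.

The identity $\sum_{i<j}(e_i\wedge e_j)E(e_i\wedge e_j)=E^{T}-\Tr E$ gives, after projection to $\mathfrak m_J$,
$$\sum_\nu a_\nu Ea_\nu=(E^T)'-\tfrac12\Tr E-\tfrac12\Tr(EJ)J.$$
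Hence
\begin{equation}\label{sum}
\sum_\nu a_\nu Ea_\nu=
\begin{cases}E'-\frac12\Tr E&\text{if $E$ is symmetric},\\ 0&\text{if } E=E''.\end{cases}
\end{equation}
In particular $\sum a_\nu^2=1-m$. If $B$ is symmetric and commutes with $J$, it follows that
\begin{equation}\label{traces}
\begin{gathered}
\sum_\nu\langle\{B,a_\nu\},a_\nu\rangle=(m-1)\Tr B,\\
\sum_\nu|\{B,a_\nu\}|^2=(m-2)\Tr B^2+\tfrac12(\Tr B)^2 .
\end{gathered}
\end{equation}

A symmetric endomorphism will be called \emph{quasi-scalar} if it has an eigenvalue of multiplicity at least $n-1$.

\begin{lemma}\label{Lpsi}
Let $L$ be symmetric. The function $\psi(J)=\Tr (L'L')$ is constant on $F$ if and only if $L$ is quasi-scalar.
\end{lemma}

\begin{proof}
Let $\lambda_1\leq\dots\leq\lambda_n$ be the eigenvalues of $L$. Any division of an orthonormal eigenbasis into pairs is realized, up to signs, by some $J\in F$. For this $J$ we have $2\psi=\Tr L^2+2\sum\lambda_i\lambda_j$, the sum being over the pairs. Replace the pairs $\{1,2\},\{n-1,n\}$ by $\{1,n\},\{2,n-1\}$. If $\psi$ is constant, we get $(\lambda_{n-1}-\lambda_1)(\lambda_n-\lambda_2)=0$. Conversely, if $L=\mu+\lambda\, e\otimes e$ with $|e|=1$, then $L'=\mu+\frac\lambda2(e\otimes e+Je\otimes Je)$, whose spectrum does not depend on $J$.
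\end{proof}

Extend $g$ and $\langle\,,\rangle$ complex bilinearly. We call $\phi=u\wedge v$ \emph{null} if $u,v$ span a totally isotropic plane in $V\otimes\mathbb C$. In this case
\begin{equation}\label{null}
\phi^2=0,\qquad \phi w\phi=-\langle w,\phi\rangle\phi\quad\text{for } w\in\mathfrak{so}(V)\otimes\mathbb C.
\end{equation}

\begin{lemma}\label{Lnull}
Let $q$ be a polynomial on $\mathfrak{so}(V)$ of degree at most $d$, $d\geq1$, which is constant on $F$. Then its homogeneous part $q_d$ of degree $d$ vanishes at every null $\phi\in\mathfrak s\otimes\mathbb C$.
\end{lemma}

\begin{proof}
Choose $J\in F$ with $\langle J,\phi\rangle\neq0$. The holomorphic function $A\mapsto q(AJA^{-1})$ on $SO(V\otimes\mathbb C)$ is constant on $SO(V)$, hence constant. By (\ref{null}),
$$e^{z\phi}Je^{-z\phi}=J+z[\phi,J]+z^2\langle J,\phi\rangle\phi.$$
The coefficient of $z^{2d}$ in $q(e^{z\phi}Je^{-z\phi})$ is therefore $\langle J,\phi\rangle^dq_d(\phi)$, and it must vanish.
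\end{proof}

\subsection{The curvature of the base}

We use the convention $R(X,Y)=\nabla_{[X,Y]}-[\nabla_X,\nabla_Y]$ and define $\R(X\wedge Y)=R(X,Y)$. Thus $\R=Id$ on the unit sphere. Let $\rho$ be the Ricci operator, and put
$$
L=\frac1{n-2}\Big(\rho-\frac s{2(n-1)}\Big),\qquad \sigma=\Tr L=\frac s{2(n-1)} .
$$
Then $\R(a)=\{L,a\}+\mathcal W(a)$, where $\mathcal W$ is the Weyl operator. Condition (W) says that $\mathcal W$ vanishes on $\mathfrak s$.

Write $\nabla_i=\nabla_{e_i}$ and $\Div E=\sum(\nabla_iE)e_i$. The second Bianchi identity gives $\Div L=\nabla\sigma$ and
$$\sum_i(\nabla_i\R)(a)e_i=\sum_i(\nabla_i\rho)ae_i.$$
Assume (W), and substitute $\R(a)=\{L,a\}$ and $\rho=(n-2)L+\sigma$. We obtain
\begin{equation}\label{bianchi}
\sum_i(\nabla_iL)ae_i=0,\qquad \sum_i(\nabla_i\R)(a)e_i=a\nabla\sigma,\qquad a\in\mathfrak s .
\end{equation}
For $n\geq6$ the first identity says that $g((\nabla_XL)Y,Z)$ is totally symmetric.

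Whenever an expression containing $J\in\Z$ is differentiated on $M$, we extend $J$ so that $\nabla J=0$ at $\pi(J)$. With this convention (\ref{bianchi}) implies $\Div(JLJ)=0$.

Suppose that (W) holds and that locally $L=\mu+\lambda\,e\otimes e$, with smooth functions $\mu,\lambda$ and a smooth unit field $e$. The identities for $\Div L$ and $\Div (JLJ)$ become
\begin{equation}\label{divs}
\Div(\lambda\,e\otimes e)=\nabla(\sigma-\mu),\qquad \Div(\lambda\,Je\otimes Je)=-\nabla\mu .
\end{equation}
A metric (\ref{warp}) is locally conformally flat and has this form, with
\begin{equation}\label{warpcurv}
e=\partial_r,\quad 2\mu=\frac{c-\dot f^2}{f^2},\quad 2\mu+\lambda=-\frac{\ddot f}f,\quad \dot\mu=\lambda\frac{\dot f}f .
\end{equation}

\subsection{The twistor space}

Put
$$\tau=\frac{8t}n,\qquad \kappa=\frac2\tau=\frac n{4t},\qquad \varepsilon=(-1)^{k+1}.$$
We have the orthogonal splitting $T\Z=\Hor\oplus\Ver$, and we identify $\Hor$ with $\pi^*TM$. The vertical vectors at $J$ are $a^v=[a,J]$, $a\in\mathfrak m_J$. In this notation
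$$
h_t(a^v,b^v)=\tau\langle a,b\rangle,\qquad \J_kX=JX,\qquad \J_ka^v=\varepsilon(Ja)^v .
$$

Let $D$ be the Levi-Civita connection of $h_t$. Let $\bnabla$ be the sum of the pull-back connection on $\Hor$ and the connection $\Ver D$ on $\Ver$. The standard formulas for $D$ (see \cite[Lemma 2]{DM16}) read $D=\bnabla+\Gamma$, where
\begin{equation}\label{Gamma}
\begin{gathered}
\Gamma_XY=\tfrac12\big(R(X,Y)''\big)^v,\qquad \Gamma_{a^v}b^v=0,\\
\Gamma_Xa^v=\Gamma_{a^v}X=-\tfrac\tau2\R(a)X .
\end{gathered}
\end{equation}

Along horizontal curves, $\bnabla$-parallel transport is induced by parallel transport in $M$. The fibres are totally geodesic symmetric spaces. Along the geodesic $J_z=e^{zb}Je^{-zb}$, $b\in\mathfrak m_J$, the $\bnabla$-parallel fields are the constant $X\in T_{\pi(J)}M$ and the fields $(e^{zb}ae^{-zb})^v$. It follows that $\bnabla_X\J_k=0$, and that $\bnabla_{b^v}\J_k$ is $[b,J]$ on $\Hor$ and $0$ on $\Ver$.

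\section{The second fundamental form and the stress-energy tensor}

Let $(N,h,I)$ be an almost Hermitian manifold with Levi-Civita connection $D$ and local orthonormal frame $E_A$. Define
$$
\xi_E=\tfrac12 I\circ D_EI,\qquad T(E_1,E_2)=-\tfrac12\Tr(\xi_{E_1}\xi_{E_2}),
$$
and
$$
\Div\xi=\sum_A(D_{E_A}\xi)_{E_A},\qquad \Xi=\tfrac12\,d\Tr_hT-\Div T.
$$
Part $(i)$ of the next statement is Wood's criterion \cite{W1,W2}, written in terms of the intrinsic torsion as in \cite{GM}. Part $(ii)$ is an application of the conservation law of \cite{BE}. None of the conditions depends on the scale of the fibres in the twistor space of $N$.

\begin{prop}\label{P1}
$(i)$ $I$ is a harmonic section if and only if $\Div\xi=0$.

\noindent $(ii)$ $I$ is a harmonic map if and only if $\Div\xi=0$ and $\Xi=0$.

\noindent $(iii)$ $I$ is totally geodesic if and only if $(D_E\xi)_E=0$ for all $E$ and $DT=0$.
\end{prop}

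\begin{proof}
Let $\mathrm{II}$ be the second fundamental form of the map $I$, and let $\tilde h$ be the metric of the target. The vertical part of $\mathrm{II}(E,E)$ is the part of $D^2_{EE}I$ anti-commuting with $I$ \cite[Proposition 1]{DM16}. Moreover, $I$ is a harmonic section exactly when $\Tr\mathrm{II}$ is horizontal \cite{W1,W2}. Since $\xi=\frac14[I,DI]$, we have
$$(D_E\xi)_E=\tfrac14[I,D^2_{EE}I].$$
So this endomorphism vanishes exactly when $\mathrm{II}(E,E)$ is horizontal, and taking traces gives $(i)$.

Next, $I^*\tilde h=h+\gamma T$ for a constant $\gamma>0$. Differentiating this identity shows that $\mathrm{II}=0$ implies $DT=0$, and that
$$
\tilde h(\mathrm{II}(E,E),I_*E_1)=\gamma\big[(D_ET)(E,E_1)-\tfrac12(D_{E_1}T)(E,E)\big].
$$
A horizontal vector orthogonal to the image of a section is zero. Hence this formula gives $(iii)$, and its trace gives $(ii)$.
\end{proof}

For $I=\J_k$, formulas (\ref{Gamma}) yield
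\begin{equation}\label{xi}
\begin{gathered}
\xi_{a^v}|_{\Hor}=\big(a-\tfrac\tau2\R(a)\big)'',\qquad \xi_{a^v}|_{\Ver}=0,\\
\xi_X=\tfrac12(\Gamma_X+\J_k\Gamma_X\J_k),\qquad
\xi_Xa^v=-\tfrac\tau4\big(\R(a)+\varepsilon J\R(Ja)\big)X .
\end{gathered}
\end{equation}
The skew-symmetric operator $\xi_X$ interchanges $\Hor$ and $\Ver$.

\section{The structures $\J_1$ and $\J_2$ as harmonic sections}

For $a\in\mathfrak m_J$ write $Sa=\R(a)''$ and $Ca=\R(a)'$. Then $S$ is a symmetric operator on $\mathfrak m_J$. Set
$$
S_k=\tfrac12(S+\varepsilon\,\bj S\bj),\qquad \varphi_k(J)=\Tr S-\tfrac\tau4\Tr S_k^2 .
$$

\begin{lemma}\label{Lsec}
$\J_k$ is a harmonic section if and only if the following three conditions hold:

\noindent $(1)$ $\varphi_k$ is constant on each fibre of $\Z$;

\noindent $(2)$ $S\bj S$ commutes with $\bj$ at every $J\in\Z$;

\noindent $(3)$ $\sum_i\big[(\nabla_i\R)(a)+\varepsilon J(\nabla_i\R)(Ja)\big]e_i=0$ for all $J\in\Z$ and $a\in\mathfrak m_J$.
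\end{lemma}

\begin{proof}
Use the orthonormal frame $e_i$, $\tau^{-1/2}a_\nu^v$. Put $\Theta=\sum_i\Gamma_{e_i}\J_k\Gamma_{e_i}$. Then $\sum_i[\Gamma_{e_i},\xi_{e_i}]=\frac12[\Theta,\J_k]$. Since $\Gamma_EE=0$ for the vectors of the frame,
$$
\Div\xi=\sum_i(\bnabla_{e_i}\xi)_{e_i}+\tfrac12[\Theta,\J_k]
+\frac1\tau\sum_\nu\big((\bnabla_{a_\nu^v}\xi)_{a_\nu^v}+[\Gamma_{a_\nu^v},\xi_{a_\nu^v}]\big).
$$
The first sum interchanges $\Hor$ and $\Ver$, and the other terms preserve them. By (\ref{xi}), the first sum vanishes exactly when $(3)$ holds.

On $\Ver$ the last sum is zero, and
$$
h_t(\Theta a^v,b^v)=\tfrac{\tau^2}4\Tr\big(\R(b)J\R(a)\big)=-\tfrac{\tau^2}2\langle \bj Sa,Sb\rangle .
$$
So the vertical block of $\Div\xi$ vanishes exactly when $(2)$ holds.

On $\Hor$, formulas (\ref{Gamma}) give $\Theta=\frac{\varepsilon\tau}4\sum_\nu\R(Ja_\nu)\R(a_\nu)$. The $Ja_\nu$ also form an orthonormal basis, so $\Theta''=-\frac{\varepsilon\tau}4\sum_\nu[Ca_\nu,S\bj a_\nu]$. Hence
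$$
\tfrac12[\Theta,J]=-J\Theta''=\tfrac{\varepsilon\tau}4\sum_\nu[Ca_\nu,\bj S\bj a_\nu].
$$
As $\Div\xi$ anti-commutes with $\J_k$, we need only the anti-commuting parts of the remaining terms. For a fixed endomorphism $w$, the derivative of $w''$ along $e^{za}Je^{-za}$ is $[a,w''-w']$. Taking $w=a-\frac\tau2\R(a)$, we find
$$
\big((\bnabla_{a^v}\xi)_{a^v}\big)''=-\tfrac\tau2[Ca,a],\qquad
[\Gamma_{a^v},\xi_{a^v}]''=-\tfrac\tau2[Ca,a-\tfrac\tau2Sa].
$$
Therefore the horizontal block of $\Div\xi$ is the element
$$
\eta=-\sum_\nu\big[Ca_\nu,(1-\tfrac\tau2S_k)a_\nu\big]\in\mathfrak m_J .
$$

To compute $b^v(\varphi_k)$, we may keep $J$ fixed and vary $\R$ with velocity $[\R,\mathrm{ad}\,b]$. The velocity $\dot S$ of $S$ is then given by
$$
\langle\dot Sa_1,a_2\rangle=-\langle[b,Ca_1],a_2\rangle-\langle a_1,[b,Ca_2]\rangle .
$$
The map $S\mapsto S_k$ is an orthogonal projection, so
$$b^v(\varphi_k)=\Tr\big((1-\tfrac\tau2S_k)\dot S\big)=2\langle b,\eta\rangle.$$
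Thus $\eta$ vanishes identically exactly when $(1)$ holds.
\end{proof}

For $n=4$ the next proposition is the theorem of \cite{DM02}.

\begin{prop}\label{P2}
$\J_1$ is a harmonic section if and only if {\rm (W)} holds. $\J_2$ is a harmonic section if and only if {\rm (W)} holds, $s$ is constant and, when $n\geq6$, $L$ is everywhere quasi-scalar.
\end{prop}

\begin{proof}
The operator $\mathcal A=\frac12\mathrm{ad}\,J$ on $\mathfrak{so}(T_pM)$ equals $\bj$ on $\mathfrak m_J$ and vanishes on the orthogonal complement. Hence
$$
\varphi_k=-\Tr(\R\mathcal A^2)-\tfrac\tau8\Tr(\R\mathcal A^2\R\mathcal A^2)-\tfrac{\varepsilon\tau}8\Tr(\R\mathcal A\R\mathcal A).
$$
This is a polynomial in $J$ of degree at most four. For null $\phi$, (\ref{null}) gives $(\frac12\mathrm{ad}\,\phi)^2w=\frac12\langle w,\phi\rangle\phi$ and $\langle\{L,\phi\},\phi\rangle=0$. So the quartic part of $\varphi_k$ takes the value $-\frac\tau{32}\langle\mathcal W\phi,\phi\rangle^2$ at $\phi$.

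If $\J_k$ is a harmonic section, Lemmas~\ref{Lnull} and \ref{Lsec} show that $\langle\mathcal W\phi,\phi\rangle=0$ for all null $\phi\in\mathfrak s\otimes\mathbb C$. This implies (W) by a classical argument. The algebraic Weyl tensors for $n\geq6$, and the anti-self-dual ones for $n=4$, form an irreducible $SO(n)$-module \cite[Chapter 1]{Besse}. Those with the above vanishing property form a submodule. It is proper, since it does not contain $\mathrm{Re}(\bar\phi\otimes\bar\phi)$. Hence it is zero.

Now assume (W). Then $Sa=\{L',a\}$, so $S$ commutes with $\bj$. Thus $(2)$ holds, $S_1=0$ and $S_2=S$. By (\ref{traces}),
$$
\varphi_1=(m-1)\sigma,\qquad
\varphi_2=(m-1)\sigma-\tfrac\tau4\big[(m-2)\psi+\tfrac12\sigma^2\big].
$$
By (\ref{bianchi}), condition $(3)$ reads $(1-\varepsilon)a\nabla\sigma=0$. Since $\sum a_\nu^2\neq0$, for $k=2$ this means $d\sigma=0$. Lemma~\ref{Lpsi} completes the proof.
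\end{proof}

Suppose that $L$ is everywhere quasi-scalar, and let $U$ be the open set where it is not scalar. On $U$ we have $L=\mu+\lambda\,e\otimes e$, where $\mu$ and $\lambda\neq0$ are smooth and $e$ is smooth up to sign. Wherever $L$ has this form, we put
$$
P=2\mu+\lambda-\kappa,\qquad Q=2\mu-\kappa,\qquad x=\sigma-m\kappa=P+(m-1)Q,
$$
$$
\omega=4P\,dP+\big(P+(2n-5)Q\big)dQ .
$$
By (\ref{warpcurv}) this agrees with the notation of Theorem~\ref{T2}. Since $\lambda=P-Q$, we also have
\begin{equation}\label{omega}
m\,\omega=(4x+\lambda)\,dx+(2n-5)\lambda\,d\lambda .
\end{equation}

The first assertion below is a variant of a familiar fact about Codazzi tensors with two eigenvalues (cf. \cite[Chapter 16]{Besse}).

\begin{lemma}\label{Lwarp}
Assume that {\rm (W)} holds, $L$ is everywhere quasi-scalar, $U\neq\emptyset$, and $\nabla\lambda$, $\nabla\mu$ are multiples of $e$ on $U$. Then $g$ is locally warped on $U$, with $e=\partial_r$. If in addition $d\sigma=0$ on $U$ or $\omega=0$ on $U$, then $U=M$.
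\end{lemma}

\begin{proof}
The component orthogonal to $e$ of the first identity in (\ref{divs}) gives $\nabla_ee=0$. Apply $-J$ to the second identity and take the same component. This gives $\lambda\nabla_{Je}e=e(\mu)Je$. Hence $\lambda\nabla_Xe=e(\mu)X$ for all $X\perp e$.

Locally, then, $e=\nabla r$, the functions $\mu,\lambda$ depend only on $r$, and $g=dr^2+f(r)^2g_0$ with $\dot f/f=\dot\mu/\lambda$. If $n\geq6$, all planes in $e^\perp$ have curvature $2\mu$, so $g_0$ has constant curvature by the Gauss equation. If $n=4$, the metric $g_0$ is Einstein because $\rho$ is scalar on $e^\perp$. Being three-dimensional, it again has constant curvature.

Suppose that $U\neq M$. Choose a smooth curve $\gamma:[0,1]\to M$ with $\gamma([0,1))\subset U$ and $\gamma(1)\notin U$. Along it $\mu$ is bounded and $\lambda\to0$. Define $f>0$ along $\gamma|_{[0,1)}$ by integrating $d\log f=d\mu/\lambda$. After rescaling $g_0$, this is the warping function near each point of the curve. So the number $c$ in (\ref{warpcurv}) is constant along the curve, and
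$$|d\mu/\lambda|^2=c/f^2-2\mu.$$
The right-hand side is bounded where $f\geq1$. Since $\gamma$ has finite length, $f$ is bounded above.

On the other hand,
$$d\log(|\lambda|f^n)=(d\lambda+n\,d\mu)/\lambda=dx/\lambda.$$
This vanishes if $d\sigma=0$. If $\omega=0$, put $y=x/\lambda$. Then (\ref{omega}) gives
$$
\frac{dx}\lambda=\frac{(2n-5)\,dy}{4y^2+y+2n-5},
$$
and the right-hand side has a bounded primitive on the real line. In either case $|\lambda|f^n$ is bounded away from zero. This contradicts $\lambda\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Part $(i)$ and the sufficiency in $(ii)$ follow from Proposition~\ref{P2}. Let $\J_2$ be a harmonic section. Then (W) holds, $\sigma$ is constant and $L$ is quasi-scalar. If $U=\emptyset$, then $M$ has constant curvature and is locally warped.

Otherwise, take $X,Y\perp e$ on $U$. The component orthogonal to $e$ of $(\nabla_XL)Y=(\nabla_YL)X$ is $X(\mu)Y=Y(\mu)X$. So $\nabla\mu$ and $\nabla\lambda=-n\nabla\mu$ are multiples of $e$, and Lemma~\ref{Lwarp} applies.
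\end{proof}

\section{The structures $\J_1$ and $\J_2$ as harmonic maps}

Assume (W), and put $B=L'-\frac\kappa2$ and $|L|^2=\Tr L^2$. We have $J\R(Ja)=(L''-L')a-aL$. So (\ref{xi}) becomes
$$
\xi_{a^v}|_\Hor=-\tfrac\tau2\{B,a\},\qquad
\xi_Xa^v=\begin{cases}-\frac\tau2L''aX,&k=1,\\ -\frac\tau2(L'a+aL)X,&k=2.\end{cases}
$$
Since $T(X,Y)=\frac1\tau\sum_\nu g(\xi_Xa_\nu^v,\xi_Ya_\nu^v)$, formula (\ref{sum}) gives
\begin{equation}\label{T}
\begin{gathered}
T(X,Y)=\tfrac\tau4\,g(H_kX,Y),\qquad T(X,a^v)=0,\\
T(a^v,b^v)=\tfrac{\tau^2}4\langle\{B,a\},\{B,b\}\rangle ,
\end{gathered}
\end{equation}
where
\begin{equation}\label{H}
\begin{aligned}
H_1&=\tfrac12\Tr (L'')^2-(L'')^2,\\
H_2&=\tfrac12\psi-(L')^2-\{L',L\}+\sigma L+(m-1)L^2 .
\end{aligned}
\end{equation}

The proofs of the following three lemmas are postponed to Section~\ref{last}.

\begin{lemma}\label{Lver}
Assume {\rm (W)}. Then, for $b\in\mathfrak m_J$,
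$$
\tfrac{16}\tau\,\Xi(b^v)=\begin{cases}(m-4)\,b^v(\psi),&k=1,\\ (5m-12)\,b^v(\psi),&k=2.\end{cases}
$$
\end{lemma}

\begin{lemma}\label{Lhor}
Assume {\rm (W)}, and let $X\in\Hor_J$.

\noindent $(i)$ Put $\Phi=(m-2)|L|^2+\frac12\sigma^2-2(m-1)\kappa\sigma$. For $k=1$,
$$\tfrac4\tau\,\Xi(X)=\tfrac12X(\Phi)+g\big(\Div (L'')^2,X\big).$$

\noindent Suppose further that $L=\mu+\lambda\,e\otimes e$ near $\pi(J)$, with $\mu,\lambda,e$ smooth. Let $X^\perp$ and $\Pi X$ be the projections of $X$ to $e^\perp$ and $\{e,Je\}^\perp$.

\noindent $(ii)$ For $k=1$,
$$\tfrac{16}\tau\,\Xi(X)=(m-1)\omega(X)-\lambda\,d\lambda(\Pi X).$$

\noindent $(iii)$ For $k=2$ and constant $\sigma$,
\begin{multline*}
\tfrac8\tau\,\Xi(X)=-\lambda\big[(m-1)(4m-7)\,d\mu(X)+(4m^2-13m+12)\,d\mu(X^\perp)\\
+(m-4)g(X,Je)\,d\mu(Je)\big].
\end{multline*}
\end{lemma}

\begin{lemma}\label{L8}
Let $n=8$ and let $\J_1$ be a harmonic map. Then $\nabla L=0$ on the open set $U'$ where $L$ is not quasi-scalar.
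\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T2}]
We first prove sufficiency. In all the listed cases $\J_k$ is a harmonic section, by Proposition~\ref{P2}. In case (c) we have $m=4$ and $\nabla L=0$, so $\Xi=0$ by Lemmas~\ref{Lver} and \ref{Lhor}$(i)$. In the other cases $L$ is quasi-scalar, so $\Xi$ vanishes on $\Ver$ by Lemmas~\ref{Lpsi} and \ref{Lver}. It vanishes on $\Hor$ by Lemma~\ref{Lhor}$(ii)$ and $(iii)$. Indeed, either $\mu$ and $\lambda$ are constant, or $k=1$, they depend only on $r$, and $\omega=0$. Proposition~\ref{P1} now shows that $\J_k$ is a harmonic map.

Conversely, let $\J_k$ be a harmonic map. Then (W) holds and $\Xi=0$. By Lemmas~\ref{Lpsi} and \ref{Lver}, $L$ is everywhere quasi-scalar, unless $k=1$, $n=8$ and $U'\neq\emptyset$.

In that exceptional case, Lemma~\ref{L8} shows that the eigenvalues of $L$ are constant on each component of $U'$. Such a component is therefore closed, and $U'=M$. Thus $L$ is parallel, and $M$ splits locally along its eigenspaces. Two orthonormal eigenvectors span a plane of curvature $\lambda_i+\lambda_j$, which must vanish if $\lambda_i\neq\lambda_j$. So $L$ has exactly two eigenvalues, and they are opposite. Both are multiple, since $L$ is not quasi-scalar. This is case (c).

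It remains to treat the case where $L$ is everywhere quasi-scalar. If $U=\emptyset$, we have case (a). Assume $U\neq\emptyset$ and work on $U$.

Let $k=1$. In Lemma~\ref{Lhor}$(ii)$ we can choose $J$ so that $\Pi X=0$. Hence $\omega=0$. For $X\perp e$ we can also choose $J$ so that $\Pi X=X$, and then $X(\lambda)=0$. For a local vector field $X\perp e$, identity (\ref{omega}) now gives
$$(4x+\lambda)X(\mu)=0.$$
If $X(\mu)\neq0$ on an open set, then $4x+\lambda=0$ there. Differentiating along $X$ gives $4nX(\mu)=0$, a contradiction. So $\nabla\lambda$ and $\nabla\mu$ are multiples of $e$. By Lemma~\ref{Lwarp}, $g$ is locally warped on all of $M$, and $\omega=0$ is equation (\ref{ODE}). This is case (b).

Let $k=2$. Then $\sigma$ is constant by Proposition~\ref{P2}. The numbers $(m-1)(4m-7)$ and $4m^2-13m+12$ are positive. Apply Lemma~\ref{Lhor}$(iii)$ to $X=e$, and to $X\perp e$ with $J$ chosen so that $Je\perp X$. We obtain $d\mu=0$, hence $d\lambda=0$. By Lemma~\ref{Lwarp}, $U=M$ and $g$ is locally warped. Finally $\dot f=0$ by (\ref{warpcurv}), so $M$ is locally a product.
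\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
Let $u(Q)$ be the solution near $Q=0$ of
$$4u\frac{du}{dQ}+u+(2n-5)Q=0,\qquad u(0)=-\kappa.$$
Its derivative at $0$ is $-\frac14$. Take $c=1$ and consider the equation
$$
\ddot f=-f\Big[\kappa+u\Big(\frac{1-\dot f^2}{f^2}-\kappa\Big)\Big].
$$
It says that $P=u(Q)$, so its solutions satisfy (\ref{ODE}). It has the equilibrium $f=\kappa^{-1/2}$, with linearization $\ddot y=-\frac\kappa2y$. Hence an orbit starting on the axis $\dot f=0$ close to the equilibrium meets that axis again. The equation is invariant under $r\mapsto-r$, so this orbit is closed.

We obtain non-constant positive periodic solutions, and these define metrics (\ref{warp}) on $S^1\times S^{n-1}$. The function $Q$ has different values at the maximum and the minimum of $f$. Also $x=u(Q)+(m-1)Q$ is strictly increasing in $Q$ near $0$. So the scalar curvature is not constant.
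\end{proof}

\noindent {\bf Remark 1}. Suppose that $s$ is constant in case (b). Then (\ref{omega}) shows that $\lambda$ and $\mu$ are constant. By (\ref{warpcurv}), $M$ has constant curvature or is locally a product. If (\ref{ODE}) holds for two values of $t$, subtracting the two equations $\omega=0$ in the form (\ref{omega}) gives $ds=0$. Thus the list in \cite{DM16} describes exactly the four-manifolds for which $\J_1$ is a harmonic map for \emph{every} $t$.

\smallskip

\noindent {\bf Remark 2}. In the notation of \cite{DM16}, the proof of Theorem 2 of that paper derives $g(\delta\mathcal B(X),a)=0$ for $a\in\Lambda^2_-$, where $\mathcal B$ is the traceless Ricci part of $\R$. It does so by writing one identity in the two bases $(E_1,E_2,E_3,E_4)$ and $(E_3,E_4,E_1,E_2)$. This change sends the associated basis $(s_1,s_2,s_3)$ of $\Lambda^2_-$ to $(-s_1,-s_2,s_3)$, and returns the same identity rather than one of opposite sign. In fact, by (\ref{bianchi}), $g(\delta\mathcal B(X),a)$ is a non-zero constant multiple of $ds(aX)$. This is how the solutions with non-constant scalar curvature are lost. The same change of basis enters the formula of \cite{DM16} for the trace at horizontal vectors, and we have not used that formula.

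\section{The structures $\J_1$ and $\J_2$ as totally geodesic maps}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $\J_k$ be totally geodesic. Then it is harmonic and $DT=0$. By (\ref{T}), the endomorphism $\widehat T$ associated with $T$ is $\frac\tau4H_k$ on $\Hor$ and $\frac\tau4(S-\kappa)^2$ on $\Ver\cong\mathfrak m_J$. The part of $D_X\widehat T$ interchanging $\Hor$ and $\Ver$ is $[\Gamma_X,\widehat T]$. Hence
\begin{equation}\label{tg}
H_k\R(a)=\R\big((S-\kappa)^2a\big),\qquad a\in\mathfrak m_J .
\end{equation}
The right-hand side is skew-symmetric, so $H_k$ commutes with $\R(a)$. We use this to exclude the non-Einstein cases of Theorem~\ref{T2}.

Suppose that $L=\mu+\lambda\,e\otimes e$ with $\lambda\neq0$. Take a unit vector $Y\perp e,Je$ and put $a=e\wedge Y-Je\wedge JY$. Then
$$\R(a)=(2\mu+\lambda)\,e\wedge Y-2\mu\,Je\wedge JY.$$
For $k=1$ we have $H_1=\frac14\lambda^2\Pi$. Commutation forces $2\mu+\lambda=2\mu=0$, which is impossible. For $k=2$ we are in the product case, so $\lambda=-2\mu$. By (\ref{H}), the eigenvalues of $H_2$ on $Je$ and $JY$ differ by $3\mu^2\neq0$, and commutation fails again.

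In case (c), choose an orthonormal eigenbasis with $\lambda_1=-\lambda_2=\lambda_3=\lambda_4$, and $J$ with $Je_1=e_2$, $Je_3=e_4$. Then
$$\R(e_1\wedge e_3-e_2\wedge e_4)=2\lambda_1e_1\wedge e_3.$$
This does not commute with $H_1$, because $(L'')^2e_1=\lambda_1^2e_1$ and $L''e_3=0$.

So (a) is necessary, and we assume it from now on. Then $\R=c\,Id$ on $\mathfrak s$, where $c=s/(n(n-1))$. Moreover $H_1=0$ and $H_2=(m-1)c^2$. For $k=1$, identity (\ref{tg}) forces $c=0$ or $c=\kappa$. If $c=\kappa$, then $\xi=0$ and $\J_1$ is totally geodesic.

Suppose that $k=2$ or $c=0$. Then
$$
\xi_{a^v}X=(1-c/\kappa)aX,\qquad \xi_X=\Gamma_X,\qquad \xi_Xa^v=-(c/\kappa)aX .
$$
Consider the metric connection $D-\xi$. It agrees with $\bnabla$ in horizontal directions. Along $e^{zb}Je^{-zb}$ it transports $X$ to $e^{zb}X$ and $a^v$ to $(e^{zb}ae^{-zb})^v$. It therefore preserves the product $(a,X)\mapsto aX$, and hence $\xi$. For $E=X+a^v$ it follows that
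$$
(D_E\xi)_E=-\xi_{\xi_EE}=-(1-2c/\kappa)\,\xi_{aX}.
$$
This vanishes for all $E$ exactly when $c=0$ or $c=\kappa/2$.

If $c=0$, then $\Gamma=0$ and $T$ is parallel, so both structures are totally geodesic by Proposition~\ref{P1}. If $k=2$ and $c=\kappa/2$, then (\ref{tg}) holds only for $m=2$. In that case $T$ is a constant multiple of $h_t$, so $\J_2$ is totally geodesic. Substituting $\kappa=n/(4t)$ gives the stated values of $s$.
\end{proof}

\section{Proofs of Lemmas~\ref{Lver}, \ref{Lhor} and \ref{L8}}\label{last}

By (\ref{traces}), (\ref{T}) and (\ref{H}), up to an additive constant,
\begin{equation}\label{trT}
\tfrac4\tau\Tr T=\Tr H_k+(m-2)\psi+\tfrac12\sigma^2-2(m-1)\kappa\sigma ,
\end{equation}
where
$$
\Tr H_1=(m-1)(|L|^2-\psi),\qquad \Tr H_2=(m-3)\psi+\sigma^2+(m-1)|L|^2 .
$$

Let $E_A$ be an orthonormal frame adapted to $\Hor\oplus\Ver$. Then
$$
(\Div T)(E)=\sum_A(\bnabla_{E_A}T)(E_A,E)-\sum_AT(E_A,\Gamma_{E_A}E).
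$$
The last sum is zero. For horizontal $E$ this follows from $T(\Hor,\Ver)=0$. For $E=b^v$ the sum is a multiple of $\Tr(H_k\R(b))$, which vanishes because $H_k$ is symmetric. Hence
\begin{equation}\label{divT}
\begin{gathered}
(\Div T)(X)=\tfrac\tau4\,g(\Div H_k,X),\\
(\Div T)(b^v)=\frac1\tau\sum_\nu(\bnabla_{a_\nu^v}T)(a_\nu^v,b^v).
\end{gathered}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{Lver}]
To differentiate along $a^v$ with parallel vertical arguments, we keep $J$ and the arguments fixed and replace $L$ by $e^{-za}Le^{za}$. The velocity of $L'$, and of $B$, is then $[L'',a]$. In particular,
$$b^v(\psi)=2\Tr(L'[L'',b])=4\Tr(L'L''b).$$
By (\ref{T}) and (\ref{divT}),
$$
\tfrac4\tau(\Div T)(b^v)=\sum_\nu\big\langle\{[L'',a_\nu],a_\nu\},\{B,b\}\big\rangle
+\sum_\nu\big\langle\{B,a_\nu\},\{[L'',a_\nu],b\}\big\rangle .
$$
The first sum vanishes, since $\sum_\nu\{[L'',a_\nu],a_\nu\}=[L'',\sum_\nu a_\nu^2]=0$. The second equals $-\sum_\nu\Tr(\{B,a_\nu\}[L'',a_\nu]b)$. By (\ref{sum}),
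$$
\sum_\nu\{B,a_\nu\}[L'',a_\nu]=(m-2)BL''+\tfrac12(\Tr B)L''.
$$
Since $\Tr(L''b)=0$, we obtain
$$\tfrac4\tau(\Div T)(b^v)=-(m-2)\Tr(L'L''b)=-\tfrac14(m-2)\,b^v(\psi).$$
By (\ref{trT}), $\frac4\tau b^v(\Tr T)$ equals $-b^v(\psi)$ for $k=1$ and $(2m-5)b^v(\psi)$ for $k=2$. Substituting in the definition of $\Xi$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lhor}]
For $k=1$, formula (\ref{trT}) reads $\frac4\tau\Tr T=\Phi+\Tr(L'')^2$ up to a constant. Together with (\ref{H}) and (\ref{divT}) this gives $(i)$.

Now let $L=\mu+\lambda\,e\otimes e$. Then $4(L'')^2=\lambda^2(e\otimes e+Je\otimes Je)$, and (\ref{divs}) gives
$$
4\Div(L'')^2=\lambda\nabla(\lambda+\sigma-2\mu)-\lambda\,\Pi\nabla\lambda .
$$
Up to additive constants,
$$
\lambda+\sigma-2\mu=2P+(m-3)Q,
$$
$$
2\Phi=(2m-3)P^2+2PQ+(2m^2-4m+1)Q^2 .
$$
Using $\lambda=P-Q$, we get $2\,d\Phi+\lambda\,d(\lambda+\sigma-2\mu)=(m-1)\omega$. This proves $(ii)$.

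For $k=2$, formula (\ref{H}) gives $H_2=\alpha+\beta\lambda\,e\otimes e+\gamma\lambda\,Je\otimes Je$, where
$$
\alpha=4(m-1)\mu^2+2\mu\lambda+\tfrac14\lambda^2,
$$
$$
\beta=(4m-6)\mu+(m-\tfrac54)\lambda,\qquad \gamma=-2\mu-\tfrac14\lambda .
$$
As $\sigma$ is constant, $d\lambda=-2m\,d\mu$. Therefore
$$
d\alpha=(m-2)(4\mu-\lambda)\,d\mu,\qquad d\beta=-\tfrac12(4m^2-13m+12)\,d\mu,
$$
$$
d\gamma=\tfrac12(m-4)\,d\mu .
$$
By (\ref{divs}),
\begin{multline*}
g(\Div H_2,X)=\big[d\alpha+\lambda\,d\beta-(\beta+\gamma)\,d\mu\big](X)\\
-\lambda\,d\beta(X^\perp)+\lambda\,g(X,Je)\,d\gamma(Je).
\end{multline*}
The form in square brackets equals $-\frac12(m-1)(4m-5)\lambda\,d\mu$. Further,
$$d\psi=-2(m-1)\lambda\,d\mu,\qquad d|L|^2=-2(2m-1)\lambda\,d\mu.$$
So (\ref{trT}) gives $\frac2\tau\,d\Tr T=-(m-1)(4m-6)\lambda\,d\mu$ on $\Hor$. These formulas and (\ref{divT}) prove $(iii)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L8}]
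By Proposition~\ref{P2}, (W) holds. So the tensor $K(X,Y,Z)=g((\nabla_XL)Y,Z)$ is totally symmetric. It suffices to prove $K=0$ on the dense open subset of $U'$ where the multiplicities of the eigenvalues are locally constant. There we have smooth local eigenvalues $\lambda_i$ and a smooth orthonormal eigenframe $e_i$. They satisfy $K(X,e_i,e_i)=X(\lambda_i)$. Also $K(X,e_i,e_j)=0$ if $i\neq j$ and $\lambda_i=\lambda_j$.

We have $\Div L''=\frac12\nabla\sigma$. Hence, by Lemma~\ref{Lhor}$(i)$, the equation $\Xi(Y)=0$ reads
\begin{equation}\label{eight}
-Y(\Phi)=\sum_i\big[K(e_i,L''e_i,Y)-K(e_i,JL''e_i,JY)\big]+g(L''\nabla\sigma,Y).
\end{equation}
The left-hand side does not depend on $J$. On the fibre, the right-hand side is a constant plus $\frac12q_Y(J)$, where $q_Y$ is the quadratic form
$$
q_Y(a)=\sum_i\big[K(e_i,aLae_i,Y)-2K(e_i,aLe_i,aY)\big]+g(aLa\nabla\sigma,Y).
$$
By Lemma~\ref{Lnull}, $q_Y$ vanishes on all null $2$-vectors.

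Fix $j\neq l$, and put $v=e_j+\sqrt{-1}\,e_l$ and $\delta=\lambda_j-\lambda_l$. Let $Y$ and an isotropic vector $u$ lie in the complex span of the other six $e_i$. Then
\begin{equation}\label{form}
-q_Y(u\wedge v)=g(Lu,u)K(v,v,Y)+\delta K(u,u,Y)+g(u,Y)\ell(u),
\end{equation}
where
$$\ell(u)=\delta\,u(\sigma)+2K(Lu,v,v)-2K(u,Lv,v).$$
The right-hand side of (\ref{form}) is a quadratic form in $u$ that vanishes on the isotropic cone. It is therefore a multiple of $g(u,u)$.

Let $h,i,j,l$ be distinct, and take $Y=e_i$. The coefficient of $u_hu_i$ must vanish, so
\begin{equation}\label{mixed}
2\delta\,e_h(\lambda_i)+\ell(e_h)=0 .
\end{equation}
The imaginary part of this identity is $(2\lambda_h-\lambda_j-\lambda_l)K(e_h,e_j,e_l)=0$. Permuting $h,j,l$, we see that $K(e_h,e_j,e_l)=0$ unless the three eigenvalues coincide. In that case it vanishes too, as noted above. It remains to show that the $\lambda_i$ are locally constant. The numbering is arbitrary, so it is enough to consider their derivatives along $e_1$, which we denote by a dot.

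Let $i,j,l\geq2$ be distinct. The real part of (\ref{mixed}) with $h=1$ is
\begin{equation}\label{E1}
(\lambda_j-\lambda_l)(2\dot\lambda_i+\dot\sigma)+2(\lambda_1-\lambda_j)\dot\lambda_j-2(\lambda_1-\lambda_l)\dot\lambda_l=0 .
\end{equation}
Next take $Y=e_1$ in (\ref{form}) and equate the coefficients of $u_1^2$ and $u_i^2$. Eliminating $\ell(e_1)$ by (\ref{mixed}), we get
\begin{equation}\label{E2}
(\lambda_1-\lambda_i)(\dot\lambda_j-\dot\lambda_l)+(\lambda_j-\lambda_l)(\dot\lambda_1-3\dot\lambda_i)=0 .
\end{equation}

\emph{Case 1: no six of $\lambda_2,\dots,\lambda_8$ coincide.} Order them increasingly. Then $\lambda_2\neq\lambda_7$ and $\lambda_3\neq\lambda_8$. Apply (\ref{E1}) to these two pairs $\{j,l\}$, with all admissible $i$. It follows that $\dot\lambda_2,\dots,\dot\lambda_8$ have a common value $\theta$. Now (\ref{E1}) gives $\dot\sigma=0$ and (\ref{E2}) gives $\dot\lambda_1=3\theta$. Thus $10\theta=\dot\sigma=0$, and all the $\dot\lambda_i$ vanish.

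\emph{Case 2: after renumbering, $\lambda_3=\dots=\lambda_8=\mu$.} Write $\lambda_1=\mu+\alpha$ and $\lambda_2=\mu+\beta$. Since $L$ is not quasi-scalar, $\alpha\beta\neq0$. Equations (\ref{E1}) and (\ref{E2}) with $(j,l,i)=(2,3,4)$ become
$$
\beta\dot\sigma+2(\alpha-\beta)\dot\beta=0,\qquad \alpha\dot\beta+\beta\dot\alpha=2\beta\dot\mu .
$$
As $\sigma=8\mu+\alpha+\beta$, they imply
\begin{equation}\label{star}
\dot\alpha+\dot\beta=12\dot\mu,\qquad \dot\sigma=20\dot\mu,\qquad (\alpha-\beta)\dot\beta=-10\beta\dot\mu .
\end{equation}
If $\dot\mu=0$ at a point, then $\dot\alpha=\dot\beta=0$ there. This is immediate when $\alpha\neq\beta$. When $\alpha=\beta$, that equality holds nearby, so $\dot\alpha=\dot\beta$ and the conclusion follows again.

Suppose, then, that $\dot\mu\neq0$ on an open set. Apply (\ref{eight}) with $Y=e_1$ and with $J$ such that $Je_1=e_3$, $Je_2=e_4$. For this $J$,
$$L''=\tfrac\alpha2(e_1\otimes e_1-e_3\otimes e_3)+\tfrac\beta2(e_2\otimes e_2-e_4\otimes e_4).$$
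By (\ref{star}), $\alpha\dot\alpha+\beta\dot\beta=(12\alpha+10\beta)\dot\mu$. So the right-hand side of (\ref{eight}) is
$$
\tfrac12(\alpha\dot\alpha+\beta\dot\beta)-\alpha\dot\mu+\tfrac12\alpha\dot\sigma=(15\alpha+5\beta)\dot\mu .
$$
On the other hand, $\Phi=2|L|^2+\frac12\sigma^2-6\kappa\sigma$ gives
$$\dot\Phi=(240\mu+72\alpha+64\beta-120\kappa)\dot\mu.$$
Hence $240\mu+87\alpha+69\beta=120\kappa$ on the open set.

Differentiating this and using (\ref{star}), we find $107\dot\alpha=-89\dot\beta$ and $\dot\beta=\frac{214}3\dot\mu$. The last identity in (\ref{star}) then becomes $107\alpha=92\beta$. Its derivative is $107\dot\alpha=92\dot\beta$, so $\dot\beta=0$. This contradicts $\dot\mu\neq0$ and completes the proof.
\end{proof}

\end{document}
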